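\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\gS}{{\mathcal S}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\md}{/\!\!/}
\newcommand{\reg}{{\mathsf{reg}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Semi-direct products and covariants: an elementary approach}
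\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a module over a semisimple group $G$ and $\q=\g\ltimes V^*$. Under a
codimension-$2$ condition and a condition on degrees, Panyushev and Yakimova described
the symmetric invariants of $\q$ in terms of polynomial maps $V\to\g$. We give a short
direct proof of their result. It avoids Knop's theorem on quotient morphisms, the Igusa
lemma, and the general theory of coadjoint invariants. In their place we use one
computation with traces and one lemma on minors. We also correct a clause of the
original statement and remove one of its hypotheses.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Explicit generators for the symmetric invariants of a non-reductive Lie algebra are
rarely available. Panyushev and Yakimova~\cite{PY} found a class of semi-direct products
for which they can be obtained from covariants. The purpose of this note is to give a
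simpler proof of their main result. We work over an algebraically closed field $\bbk$ of
characteristic zero.

Let $G\subset GL(V)$ be a connected semisimple group, $\g=\Lie G$, and
$Q=G\ltimes V^*$. Thus $\q=\Lie Q=\g\ltimes V^*$, $\q^*=\g^*\oplus V$, and the unipotent
radical of $Q$ is $R_u(Q)=1\ltimes V^*$. For a polynomial map $F:V\to\g$, put
$\phi(F)(v)=F(v){\cdot}v$ and $\hat F(\xi,v)=\langle F(v),\xi\rangle$. Let $l$ be the
least dimension of a stabiliser, and let $-q(V\md G)$ be the degree of the Poincar\'e
series of $\bbk[V]^G$, regarded as a rational function. Assume that the non-regular
points of $V$ form a set of codimension at least $2$, and that
$F_1,\dots,F_l\in\Ker(\phi)$ are independent homogeneous maps whose degrees add up to
$\dim V-q(V\md G)$. The main theorem \cite[Theorem~3.3]{PY} says that the $F_i$ form a
basis of $\Ker(\phi)$ and that
$\bbk[\q^*]^{R_u(Q)}=\bbk[V][\hat F_1,\dots,\hat F_l]$. Its companion
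\cite[Theorem~3.6]{PY} determines $\bbk[\q^*]^Q$ and establishes the Kostant criterion
for $\q$ under further hypotheses. We prove both, see Theorems~\ref{thm:1}
and~\ref{thm:2}.

The proof in \cite{PY}, which is the only one known to us, starts from a theorem of Knop
\cite[Satz~1, Korollar~4]{kn86}. That theorem provides a covariant $V\to\wedge^l\g$ of
degree $\dim V-q(V\md G)$ that spans $\wedge^l\g_v$ at every regular point $v$, and it
carries the main difficulty. The later steps use the Igusa lemma, the Ra\"is
formula~\cite{rais}, and results on coadjoint representations from \cite{p05,coadj}.

None of these is assumed here. Our point is that much less than Knop's theorem is needed.
It suffices to have \emph{some} nonzero polynomial differential form of the right degree
that annihilates the orbit directions, with no information on its zeros. Such a form can
be written down: it is the Jacobian of a system of parameters of $\bbk[V]^G$ multiplied
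by an element of a trace-dual basis (Proposition~\ref{prop:form}). A degree count
(Lemma~\ref{lm:minors}) then shows that the $F_i(v)$ are independent at all regular
points, and Cramer's rule gives $\Ker(\phi)$ and $\bbk[\q^*]^{R_u(Q)}$ at one stroke.
The same degree count yields the Kostant criterion. Apart from basic algebra and complete
reducibility, we use only Rosenlicht's theorem and the Hochster--Roberts theorem. The
latter is not needed if $\bbk[V]^G$ is a polynomial ring.

One clause of \cite{PY} has to be corrected. It is asserted there that the span of the
given $F_i$ is $G$-stable and, in the second theorem, that the given $F_i$ are
equivariant. As stated, this is false (Example~\ref{ex:sl3}). We prove that it holds
after a unitriangular change of the $F_i$. The conclusions on the structure of the
modules, algebras, and quotients are not affected.

Section~\ref{sect:prelim} collects the standard facts that we use. The two auxiliary
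results are proved in Section~\ref{sect:degrees} and the theorems in
Section~\ref{sect:semi}. The sources of the ideas are indicated after the proofs.

\smallskip
\noindent{\sl\underline{Notation.}}
The graded $\bbk[X]$-module of polynomial maps between vector spaces $X$ and $N$ is
$\Mor(X,N)$. For $G$-modules, it carries the action $(g\ast F)(x)=gF(g^{-1}x)$, whose
fixed points are the equivariant maps. We write $G_v$ and $\g_v$ for the isotropy group
and the stabiliser of $v$, $\gS(N)$ for the symmetric algebra of $N$, and
$K^\perp\subset N^*$ for the annihilator of $K\subset N$. Statements of \cite{PY} are
numbered as in the arXiv version.

\section{Preliminaries}\label{sect:prelim}

\noindent
Throughout, $G\subset GL(V)$ is connected and semisimple, $A=\bbk[V]^G$, and
\[
 l=\min_{v\in V}\dim\g_v,\qquad m=\dim\g-l,\qquad d=\dim V-m,\qquad q=q(V\md G).
\]
The points whose orbits have the largest dimension form dense open subsets
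$V_\reg\subset V$ (for $G$) and $\q^*_\reg\subset\q^*$ (for $Q$). If $v\in V_\reg$, then
$\dim\g_v=l$, $\dim\g{\cdot}v=m$, and $\dim(\g{\cdot}v)^\perp=d$.

Since $G$ is connected and has no non-trivial characters, the prime factors of the
numerator and the denominator of an invariant rational function, written in lowest
terms, are invariant. In particular, $\bbk(V)^G=\Quot A$. By Rosenlicht's theorem
\cite[2.3]{VP}, the transcendence degree of $\bbk(V)^G$ equals the least codimension of
an orbit. Hence $\dim A=d$.

By the Hochster--Roberts theorem \cite{HR}, $A$ is Cohen--Macaulay. That is, there are
algebraically independent homogeneous $f_1,\dots,f_d\in A$ such that $A$ is a free module
over $P=\bbk[f_1,\dots,f_d]$ with a finite homogeneous basis $a_1,\dots,a_s$. Let $a_s$
have the largest degree. The Poincar\'e series of $A$ is
$\sum_j t^{\deg a_j}/\prod_i(1-t^{\deg f_i})$, and so
\begin{equation}\label{eq:q}
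  q=\textstyle\sum_{i=1}^d\deg f_i-\deg a_s .
\end{equation}

The bracket of $\q$ is
$[(x,\zeta),(x',\zeta')]=([x,x'],\,x{\cdot}\zeta'-x'{\cdot}\zeta)$. Let
$\mu_v:V^*\to\g^*$ be the transpose of the map $x\mapsto x{\cdot}v$. Its image is
$\g_v^\perp$ and its kernel is $(\g{\cdot}v)^\perp$. An element
$\zeta\in V^*\simeq R_u(Q)$ takes $(\xi,v)\in\q^*$ to $(\xi+\mu_v(\zeta),v)$. A
polynomial on $\g^*$ is invariant under translations by $\g_v^\perp$ exactly when it
belongs to $\gS(\g_v)$. Identifying $\bbk[\q^*]=\bbk[V]\otimes\gS(\g)$ with
$\bigoplus_j\Mor(V,\gS^j(\g))$, we obtain
\begin{equation}\label{eq:Ru}
 \bbk[\q^*]^{R_u(Q)}=\bigoplus_{j\ge0}M_j,\qquad
 M_j=\{f\in\Mor(V,\gS^j(\g))\mid f(v)\in\gS^j(\g_v)\ \ \forall v\in V\}.
\end{equation}
This identification is $G$-equivariant, it matches $\hat F$ with $F$, and
$M_1=\Ker(\phi)$.

In the Poisson algebra $\bbk[\q^*]=\gS(\q)$, the centre is $\bbk[\q^*]^Q$ and the
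centraliser of $V^*$ is $\bbk[\q^*]^{R_u(Q)}$. The index $\ind\q$ is the dimension of
$\q_\eta$ for $\eta\in\q^*_\reg$. The \emph{Kostant criterion} holds for $\q$ if
$\bbk[\q^*]^Q$ is freely generated by $\ind\q$ homogeneous polynomials whose
differentials are linearly independent precisely at the points of $\q^*_\reg$.

\section{On the degrees of certain minors and Jacobians}\label{sect:degrees}

\noindent
Let $X,E_1,E_2$ be finite-dimensional vector spaces. Let $B_x$ be a bilinear form on
$E_1\times E_2$ that depends linearly on $x\in X$, with kernels $K_i(x)\subset E_i$.
Denote by $r$ the largest rank of $B_x$ and by $X^\circ$ the set where it is attained.
Put $k_i=\dim E_i-r$.

\begin{lm}\label{lm:minors}
Assume that $\codim(X\setminus X^\circ)\ge2$. For $i=1,2$, let
$\alpha_i\in\Mor(X,\wedge^{k_i}E_i)$ be a nonzero homogeneous map such that
$\alpha_i(x)\in\wedge^{k_i}K_i(x)$ for generic $x$. If $\deg\alpha_1+\deg\alpha_2=r$, then
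\[
  X^\circ=\{x\in X\mid \alpha_1(x)\ne0\ \text{ and }\ \alpha_2(x)\ne0\}.
\]
\end{lm}
\begin{proof}
The minors of order $r$ are the coordinates of a map
$\wedge^rB:X\to\wedge^rE_1^*\otimes\wedge^rE_2^*$ of degree $r$, whose zero set is
$X\setminus X^\circ$. For $x\in X^\circ$, the form $B_x$ is a perfect pairing between
$E_1/K_1(x)$ and $E_2/K_2(x)$. Hence $\wedge^rB_x$ spans the line
$\wedge^rK_1(x)^\perp\otimes\wedge^rK_2(x)^\perp$. A volume form on $E_i$ identifies
$\wedge^rE_i^*$ with $\wedge^{k_i}E_i$ and $\wedge^rK_i(x)^\perp$ with
$\wedge^{k_i}K_i(x)$. Therefore
\[
  \alpha_1\otimes\alpha_2=h\cdot\wedge^rB
\]
for a nonzero rational function $h$, which is homogeneous of degree $0$. The denominator
of $h$ divides all minors of order $r$, so it is constant by the codimension hypothesis.
Thus $h\in\bbk^\times$.
\end{proof}

This is a version for arbitrary bilinear forms of the argument that Panyushev
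\cite[Theorem~1.2]{coadj}, following Odesskii and Rubtsov \cite{OR}, applies to a Poisson
tensor. Such factorisations of minors are classical, cf.~\cite{BE}.

\begin{prop}\label{prop:form}
There is a nonzero homogeneous $\omega\in\Mor(V,\wedge^dV^*)$ of degree $q-d$ such that
$\omega(v)\in\wedge^d(\g{\cdot}v)^\perp$ for generic $v$.
\end{prop}
\begin{proof}
Put $J=\dd f_1\wedge\dots\wedge\dd f_d$. As the $f_i$ are algebraically independent
invariants, $J\ne0$ and $J(v)\in\wedge^d(\g{\cdot}v)^\perp$. (If $A=P$, then $\omega=J$
will do.) The trace form of the field extension $\Quot A\supset\Quot P$ is
non-degenerate, so there is a unique $b\in\Quot A$ with $\tr(ba_j)=\delta_{js}$ for all
$j$. Then $\tr(bA)\subset P$. Dilations of $V$ commute with $\tr$, so uniqueness shows
that $b$ is homogeneous of degree $-\deg a_s$. By \eqref{eq:q}, the rational map
\[
  \omega=bJ
\]
has degree $q-d$. It remains to see that it is polynomial.

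Write $b=u/w$ with $u,w\in A$ coprime in $\bbk[V]$, and let $p\in A$ be a prime factor of
$w$ in $\bbk[V]$. Being integral over $P$, the element $p$ divides some nonzero
$\pi\in P$. Choose such a $\pi$ of least degree in $f_1,\dots,f_d$, and write
$\pi=p^\nu y$ with $y\in A$ and $p\nmid y$. The next two claims show that $\omega$ has no
pole along $\{p=0\}$, which completes the proof.

(a) \emph{$p^{\nu-1}$ divides $J$.} Since $\pi$ is not constant, some
$\pi_i=\partial\pi/\partial f_i$ is nonzero, and $p\nmid\pi_i$ by minimality. Replacing
$\dd f_i$ with $\dd\pi$ in $J$ gives $\pi_iJ$, and $\dd\pi$ is divisible by $p^{\nu-1}$.

(b) \emph{$p^\nu$ does not divide $w$.} Suppose that $w=p^\nu w'$, so that $w'\in A$. Put
$z=uy=\pi bw'$. Then
\[
  \tr(z^k)=\pi\tr(bw'z^{k-1})\in\pi P\qquad\text{for all } k\ge1 .
\]
By Newton's identities, the characteristic polynomial of multiplication by $z$ on the
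free $P$-module $A$ is congruent to $t^s$ modulo $\pi$. Hence $z^s\in\pi A$ by the
Cayley--Hamilton theorem. This is impossible, because $p$ divides neither $u$ nor $y$.
\end{proof}

The idea of comparing such a form with the minors of the action is due to
Knop~\cite{kn86}. The statement of Proposition~\ref{prop:form} is a weak consequence of
the known description of the canonical module of $A$, see \cite{kn86,kn89,jamet}. The
proof above bypasses that description. Claim~(b) is a form of Dedekind's bound for the
different, cf.~\cite[Ch.~III, \S\,6]{serre}.

\section{Symmetric invariants of semi-direct products}\label{sect:semi}

\begin{thm}[cf.\ {\cite[Theorem~3.3]{PY}}]\label{thm:1}
Assume that $l>0$ and $\codim(V\setminus V_\reg)\ge2$. Let $F_1,\dots,F_l\in\Ker(\phi)$
be homogeneous and linearly independent over $\bbk[V]$, with
\begin{equation}\label{eq:sum}
  \textstyle\sum_{i=1}^l\deg F_i=\dim V-q(V\md G).
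\end{equation}
Then
\begin{itemize}
\item[\sf (i)] $F_1(v),\dots,F_l(v)$ is a basis of $\g_v$ for each $v\in V_\reg$, and the
map $F_1\wedge\dots\wedge F_l:V\to\wedge^l\g$ is $G$-equivariant;
\item[\sf (ii)] $F_1,\dots,F_l$ freely generate the $\bbk[V]$-module $\Ker(\phi)$;
\item[\sf (iii)] $\hat F_1,\dots,\hat F_l$ freely generate the $\bbk[V]$-algebra
$\bbk[\q^*]^{R_u(Q)}$, so that $\q^*\md R_u(Q)\simeq V\times\mathbb A^l$;
\item[\sf (iv)] there are homogeneous maps
$F'_i\in F_i+\sum_{\deg F_j<\deg F_i}\bbk[V]F_j$ such that the $\bbk$-spans of
$F'_1,\dots,F'_l$ and of $\hat F'_1,\dots,\hat F'_l$ are $G$-stable.
\end{itemize}
\end{thm}
\begin{proof}
(i) Consider the form $B_v(x,\zeta)=\langle\zeta,x{\cdot}v\rangle$ on $\g\times V^*$. Its
kernels are $\g_v$ and $(\g{\cdot}v)^\perp$, and its largest rank $m$ is attained exactly
on $V_\reg$. Take $\alpha_1=F_1\wedge\dots\wedge F_l$ and $\alpha_2=\omega$. Since
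\[
  \deg\alpha_1+\deg\alpha_2=(\dim V-q)+(q-d)=m,
\]
Lemma~\ref{lm:minors} shows that $\alpha_1$ has no zeros on $V_\reg$. This proves the
first assertion. The equivariance is obtained with (iv) below.

(ii), (iii) Fix $j\ge0$. At each $v\in V_\reg$, the values of the monomials
$F^{\mathbf n}=F_1^{n_1}\cdots F_l^{n_l}$ with $\sum n_i=j$ form a basis of
$\gS^j(\g_v)$. Hence any $f\in M_j$ has a unique expression
$f=\sum c_{\mathbf n}F^{\mathbf n}$ on $V_\reg$. By Cramer's rule, the functions
$c_{\mathbf n}$ are regular on $V_\reg$. They are polynomials, because
$\codim(V\setminus V_\reg)\ge2$. So these monomials form a $\bbk[V]$-basis of $M_j$. The
case $j=1$ is (ii), and all $j$ together give (iii) in view of \eqref{eq:Ru}.

(iv) Let $\mathfrak m\subset\bbk[V]$ be the ideal of the origin. By complete
reducibility, $\mathfrak mM_1$ has a graded $G$-stable complement $U$ in $M_1$. Let
$F'_i$ be the projection of $F_i$ to $U$. By (ii), the $F'_i$ form a basis of $U$, and
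$F'_i-F_i\in\mathfrak mM_1$ involves only those $F_j$ with $\deg F_j<\deg F_i$. This
proves (iv). The change of basis is unitriangular, so
$\alpha_1=F'_1\wedge\dots\wedge F'_l$. Therefore $G$ acts on $\alpha_1$ by the character
$g\mapsto\det(g|_U)$, which is trivial.
\end{proof}

The maps $F'_i$ again satisfy the hypotheses of the theorem. One can take $F'_i=F_i$ if
the $F_i$ are equivariant or all have the same degree. For $j=1$, the argument in
(ii),~(iii) is that of \cite[Theorem~1.9]{jac} and \cite{PY}. Running it for all $j$ is
what replaces the Igusa lemma. The fibrewise description of invariants in \eqref{eq:Ru}
can be found in \cite[Sect.~2]{Y}.

Let $H$ be a generic isotropy group for $(G:V)$, so that $G_v$ is conjugate to $H$ for
all $v$ in a dense open subset of $V$. Put $\h=\Lie H$.

\begin{thm}[cf.\ {\cite[Theorem~3.6 and Corollary~3.7]{PY}}]\label{thm:2}
Keep the hypotheses of Theorem~\ref{thm:1}, and let $F'_1,\dots,F'_l$ be any maps as in
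its part {\sf (iv)}. Assume that $\h^H=\h$ and that no proper normal subgroup of $G$
contains $H$. Then
\begin{itemize}
\item[\sf (i)] the $F'_i$ are $G$-equivariant and form a basis of the $A$-module
$\Ker(\phi)^G$. Moreover, $\bbk[\q^*]^Q=A[\hat F'_1,\dots,\hat F'_l]$ and
$\q^*\md Q\simeq V\md G\times\mathbb A^l$;
\item[\sf (ii)] $\ind\q=d+l$ and $\g^*\times V_\reg\subset\q^*_\reg$. In particular,
$\codim(\q^*\setminus\q^*_\reg)\ge\codim(V\setminus V_\reg)$;
\item[\sf (iii)] $\bbk[\q^*]^{R_u(Q)}$ is Poisson-commutative and is maximal among such
subalgebras of\/ $\bbk[\q^*]$;
\item[\sf (iv)] $\q$ satisfies the Kostant criterion whenever $A$ is a polynomial ring.
\end{itemize}
\end{thm}
\begin{proof}
(i) Let $U$ be the span of the $F'_i$, and take $v\in V_\reg$ with $G_v=H$. Evaluation at
$v$ is an isomorphism of $H$-modules $U\to\h$. Hence $H$ lies in the kernel of
$G\to GL(U)$, and this kernel must be the whole of $G$. The remaining assertions follow
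by taking $G$-invariants in Theorem~\ref{thm:1}(ii),(iii), applied to the $F'_i$.

(ii) Let $\eta=(\xi,v)$ with $v\in V_\reg$. The vectors $F'_i(v)$ span $\g_v$ and are
fixed by $G_v$, so $\g_v$ is abelian. The stabiliser $\q_\eta$ is the kernel of the form
$B_\eta=\eta([\,\cdot\,,\,\cdot\,])$ on $\q\times\q$. Pairing $(x,\zeta)$ first with $V^*$
and then with $\g$, we find that
\[
 (x,\zeta)\in\q_\eta\quad\Longleftrightarrow\quad
 x\in\g_v\ \text{ and }\ \mu_v(\zeta)=-\xi([x,\,\cdot\,]).
\]
For each $x\in\g_v$, the functional $\xi([x,\,\cdot\,])$ belongs to $\g_v^\perp$, the
image of $\mu_v$. So the solutions $\zeta$ form a coset of $(\g{\cdot}v)^\perp$. Thus
$\dim\q_\eta=l+d$ everywhere on the dense open set $\g^*\times V_\reg$, and (ii) follows.

(iii) This algebra is generated by the abelian ideal $V^*$ and the central elements
$\hat F'_i$, so it is Poisson-commutative. It is maximal, because it contains $V^*$ and
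equals the centraliser of $V^*$.

(iv) Here we may take $A=P$. By (i) and (ii), the $\ind\q$ homogeneous polynomials
$f_1,\dots,f_d,\hat F'_1,\dots,\hat F'_l$ freely generate $\bbk[\q^*]^Q$. Let
$\Theta\ne0$ be the exterior product of their differentials. The differential of an
invariant at $\eta$ lies in $\q_\eta$, hence $\Theta(\eta)\in\wedge^{d+l}\q_\eta$. By
\eqref{eq:q} and \eqref{eq:sum},
\[
  \deg\Theta=(q-d)+\textstyle\sum_i\deg F_i=m .
\]
By (ii), the largest rank of $B_\eta$ is $\dim\q-d-l=2m$, and it is attained outside a
set of codimension at least $2$. Lemma~\ref{lm:minors} with $\alpha_1=\alpha_2=\Theta$
now gives $\q^*_\reg=\{\eta\mid\Theta(\eta)\ne0\}$.
\end{proof}

The normal subgroup argument in (i) is taken from \cite{PY}, where the possibility of a
direct proof of (iii) is also noted. The computation in (ii) is the abelian case of the
one behind \cite{rais} and \cite[Prop.~5.5]{p05}.

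\begin{ex}\label{ex:sl3}
The passage from $F_i$ to $F'_i$ cannot be omitted. Let $G=PGL_3$ act on
$V=\mathfrak{sl}_3$. Then $H$ is a maximal torus, $l=2$, $q=2+3$, and
$\codim(V\setminus V_\reg)=3$. For a nonzero $\lambda\in V^*$, put
\[
  F_1(x)=x,\qquad F_2(x)=x^2-\tfrac13\tr(x^2)I+\lambda(x)x .
\]
Since $1+2=8-5$, all hypotheses of \cite[Theorems~3.3 and~3.6]{PY} hold. However,
$g\ast F_2-F_2=(g\lambda-\lambda)F_1$ lies outside $\bbk F_1+\bbk F_2$ whenever
$g\lambda\ne\lambda$. So this span is not $G$-stable, and $F_2$ is not equivariant. Here
$F'_2=F_2-\lambda F_1$.
\end{ex}

\begin{ex}
In \cite[Theorem~3.6]{PY}, the identity component of $H$ is also required to be a torus.
We did not use this. For instance, Theorem~\ref{thm:2} applies to $G=SL_2$, $V=\bbk^2$,
and $F_1(v)=v^2\in\gS^2(V)\simeq\mathfrak{sl}_2$, where $q=0$ and $H$ is a
one-dimensional unipotent group.
\end{ex}

\end{document}
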